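\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\M}{\boldsymbol M}
\newcommand{\one}{\mathbf 1}
\newcommand{\fr}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mob}{\text{\rm M\"ob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

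\begin{document}

\title[Homogeneous operators over bounded homogeneous domains]{Homogeneous Vector Bundles And Operators In The Cowen-Douglas Class Over Bounded Homogeneous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cowen-Douglas class, homogeneous operators, homogeneous Siegel domains, reproducing kernels, multipliers, similarity}
\subjclass[2020]{Primary: 47B13, 47B32, 32M10. Secondary: 22E45, 46E22}

\begin{abstract}
We classify the homogeneous operator tuples in the Cowen-Douglas class, of every rank, over every bounded homogeneous domain, symmetric or not.

A homogeneous hermitian holomorphic vector bundle comes from such a tuple, in some bounded realization of the domain, if and only if one explicit matrix is positive definite and the weights of the bundle satisfy finitely many linear inequalities. The inequalities are indexed by limits of extreme rays of the dual cone. They can be strictly stronger than those defining the continuous part of the Wallach set, even for powers of the Bergman kernel.

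The similarity classes of these tuples are parametrized by finite dimensional representations of a solvable group. It follows that the similarity theorem proved by Kor\'anyi and Misra for the ball holds on a bounded homogeneous domain exactly when the domain is symmetric.

For the poly-disc, we obtain a list in closed form of the homogeneous tuples in $\mathrm B_r(\D^n)$ for all $r$ and $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cD\subset\C^n$ be a bounded domain whose group $\Aut(\cD)$ of bi-holomorphic automorphisms acts transitively. Following \cite{CD,CS}, a commuting $n$-tuple $\boldsymbol T$ of bounded operators on a Hilbert space $\cH$ belongs to $\mathrm B_r(\cD)$ if
\begin{itemize}
\item for each $w\in\cD$, the map $f\mapsto((T_j-w_j)f)_{j=1}^n$ has closed range and an $r$ dimensional kernel;
\item these kernels together span a dense subspace of $\cH$.
\end{itemize}
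We work with adjoints, and call $\M$ a \emph{Cowen-Douglas tuple of rank $r$ over $\cD$} if $\M^*$ is in the class $\mathrm B_r$ of the complex conjugate domain. Such a tuple can be realized as multiplication by the coordinate functions on a Hilbert space of holomorphic $\C^r$-valued functions on $\cD$, whose reproducing kernel $K$ is invertible on the diagonal. The \emph{bundle of $\M$} is $\cD\times\C^r$ with the hermitian metric $K(z,z)^{-1}$. It is a complete unitary invariant, and its orthogonal holomorphic decompositions correspond to the reducing subspaces of $\M$.

The tuple $\M$ is \emph{homogeneous} with respect to a group $G\subseteq\Aut(\cD)$ if, for each $g\in G$, multiplication by the components of $g$ is a bounded tuple $g(\M)$ unitarily equivalent to $\M$. Equivalently, $K(z,w)=J_g(z)K(gz,gw)J_g(w)^*$ with $J_g$ holomorphic and invertible. In other words, the bundle is homogeneous: each $g\in G$ lifts to an isometric holomorphic automorphism of it.

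Kor\'anyi and Misra classified the homogeneous tuples over the disc \cite{KM1} and over the Euclidean ball \cite{KM2}. They also proved that each of them is similar to a direct sum of \emph{basic} tuples, those induced by irreducible representations. They left both statements open for the other bounded symmetric domains. There, tuples of rank one are treated in \cite{BM,AZ} and families of higher rank are constructed in \cite{MU}. Deb and Hazra \cite{DH} posed the classification problem for the poly-disc $\D^n$ and solved it for $r\le3$. For non-symmetric domains, the homogeneous \emph{line} bundles possessing a reproducing kernel are known from the work of Ishi \cite{I1} and Arashi \cite{Ar}, which extends \cite{Gi,VR}. We know of no earlier results on the corresponding multiplication operators. This paper addresses the general problem.

\smallskip
\textit{Main Question:} Given a bounded homogeneous domain and $r\geq1$, which hermitian holomorphic vector bundles of rank $r$ come from homogeneous Cowen-Douglas tuples, and when are two such tuples similar?
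\smallskip

We require homogeneity only with respect to a split solvable group $S$ acting simply transitively, and then single out the tuples that are homogeneous with respect to the identity component $\Aut(\cD)^0$. The $S$-homogeneous bundles are the bundles $E_\rho$ attached to certain finite dimensional representations $\rho$ of $S$. Our main result, Theorem \ref{main}, says that $E_\rho$ comes from a Cowen-Douglas tuple over some bounded realization of the domain if and only if
\[
\sum_{k\in I}(\re\lambda_k-d_k)>-1\quad\text{for all weights $\lambda$ of $\rho$ and all }I\in\cI,\qquad\text{and}\qquad P_\rho>0 .
\]
The numbers $d_k$ and the finite family $\cI$ are read off from the cone of the associated Siegel domain. The $r\times r$ matrix $P_\rho$ is the solution of an explicit linear equation. The conditions are necessary in every bounded realization, and they are sufficient in one explicit realization, which for $\D^n$ is $\D^n$ itself. We make no claim of sufficiency in an arbitrarily prescribed realization.

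For a non-symmetric domain the isotropy group is small, so the decompositions under a compact group used in \cite{AZ,KM2,MU} are not available. We use the Laplace transform instead. This tool goes back to \cite{Gi,VR,I1} in the scalar case, and to \cite{HN,Cl} for some vector valued cases on symmetric tubes. The main new ingredient is a sharp estimate for a matrix weight along the extreme rays of the dual cone (Lemma \ref{growth}). It is proved by means of a flow whose fixed points produce the family $\cI$.

Section \ref{S2} fixes the notation, and Section \ref{S3} describes the homogeneous bundles. The Hilbert spaces are constructed in Section \ref{S4}. In Section \ref{S5} they are shown to carry Cowen-Douglas tuples, and in Section \ref{S6} the resulting list is shown to be complete. Section \ref{S7} contains the classification up to similarity (Theorem \ref{sim}). There we also prove that the similarity theorem of \cite{KM2} holds on every symmetric domain and fails on every non-symmetric one (Theorem \ref{dich}). In Section \ref{S8} we answer the question of \cite{DH} for all $r$ and $n$. We also exhibit a domain on which the $t$-th power of the Bergman kernel is positive definite for $t>1/6$ but gives a Cowen-Douglas tuple only for $t>1/3$.

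\section{Homogeneous Siegel domains}\label{S2}

In this section we collect the structure theory that is needed. By \cite{VGP,PS}, every bounded homogeneous domain is bi-holomorphic to a Siegel domain
\[
D=\{(z,u)\in V_\C\times U:\ \im z-Q(u,u)\in\Omega\}.
\]
Here $\Omega$ is a homogeneous open convex cone in a real space $V$, and $Q:U\times U\to V_\C$ is an $\Omega$-positive hermitian map, linear in the first variable. A \emph{bounded realization} is a bounded domain together with a bi-holomorphic identification with $D$.

We use Ishi's matrix realization \cite{I2}, \cite[Section 3.2]{GI} of the dual cone $\Omega^*\subset Z:=V^*$. The space $Z$ consists of the real symmetric $m\times m$ block matrices $\xi$ with scalar diagonal blocks $\xi_kI$ and with $(l,k)$ block in a given space $\mathcal V_{lk}$ for $l>k$. The cone $\Omega^*$ consists of the positive definite members of $Z$. The lower triangular block matrices with diagonal blocks $h_kI$, $h_k>0$, and $(l,k)$ block in $\mathcal V_{lk}$ form a group $H$. It acts simply transitively on $\Omega^*$ by $h\cdot\xi=h\xi h^t$. Let $\one$ be the identity matrix, and define $h_\xi\in H$ by $h_\xi\cdot\one=\xi$.

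The group $H$ acts on $V$ by the contragredient action. It also acts on $U$, with $Q(hu,hu')=hQ(u,u')$, and $U=\bigoplus U_k$, where a diagonal $h$ acts on $U_k$ by $h_k^{-1}$. The affine maps
\[
g_{x,a,h}(z,u)=\big(hz+x+2iQ(hu,a)+iQ(a,a),\ hu+a\big),\qquad x\in V,\ a\in U,\ h\in H,
\]
form a split solvable group $S$ acting simply transitively on $D$. Define $e\in\Omega$ by $\ip e\xi=\sum\xi_k$, and take $p=(ie,0)$ as the base point.

The characters of $H$, and of $S$, are $\chi_\lambda(h)=\prod h_k^{\lambda_k}$, $\lambda\in\C^m$. The \emph{weights} of a finite dimensional representation $\sigma$ are the $\lambda$ for which $\chi_\lambda$ is a composition factor. The unipotent part of $H$ acts polynomially in $\sigma$, so
\begin{equation}\label{poly}
\|\sigma(h)\|\le C(\|h\|+\|h^{-1}\|)^N\quad\text{for some }C,N.
\end{equation}
The determinant of $h$ on $Z$ is $\chi_{2d}(h)$, where
\[
d_k=1+\tfrac12\sum_{l>k}\dim\mathcal V_{lk}+\tfrac12\sum_{l<k}\dim\mathcal V_{kl}.
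\]

For $I\subseteq\{1,\dots,m\}$, let $\one_I\in Z$ be the diagonal matrix with $\xi_k=1$ for $k\in I$ and $\xi_k=0$ otherwise. Write $\one_k=\one_{\{k\}}$. The orbits $H\cdot\one_k$ make up the extreme rays of $\overline{\Omega^*}$. Put
\[
\cE=\overline{\textstyle\bigcup_kH\cdot\one_k},\qquad \cI=\{I\neq\emptyset:\one_I\in\cE\}.
\]

\begin{defn}
A finite dimensional representation of $H$ or $S$ is \emph{admissible} if $\sum_{k\in I}(\re\lambda_k-d_k)>-1$ for each of its weights $\lambda$ and each $I\in\cI$.
\end{defn}

Next we fix a variant of the classical bounded realization of \cite{PS}. Put $Q_\xi(u,u')=2\ip{Q(u,u')}\xi$, and give $U$ the inner product $(u,u')=Q_\one(u,u')$. Then $Q_{\one_k}(u,u)$ is the squared norm of the component of $u$ in $U_k$. Choose an orthonormal basis of vectors $\varepsilon_\nu\in U_{k(\nu)}$, with coordinates $u_\nu$. Since $\Omega^*=H\cdot\sum\one_k$, we can choose a basis $\ell_j$ of $Z$ inside $\bigcup_kH\cdot\one_k$ with $\ell_k=\one_k$ for $k\le m$. Set $z_j=\ip z{\ell_j}$. On $D$ we have $\im z_j>0$ and $|u_\nu|^2<2\im z_{k(\nu)}$. Hence the $n$ functions
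\begin{equation}\label{zeta}
\frac{z_j-i}{z_j+i},\qquad\frac{u_\nu}{z_{k(\nu)}+i}
\end{equation}
are the components of a bi-holomorphic map $\zeta$ of $D$ onto a bounded domain $\zeta(D)$. If $D$ is a product of half-planes, then $\zeta(D)=\D^n$.

Finally, let $\fr a\subset\fr h\subset\fr s\subset\fr g$ be the Lie algebras of the diagonal subgroup, of $H$, of $S$ and of $\Aut(D)^0$. We regard elements of $\fr g_\C$ as holomorphic vector fields. Let $\fr q\subset\fr g_\C$ consist of those vanishing at $p$, and put $\fr k=\fr q\cap\fr g$ and $\fr s^-=\fr q\cap\fr s_\C$. Then $\fr s_\C=\fr s^-\oplus\fr t$, where $\fr t$ is the abelian ideal of all constant fields, and $\fr s^-$ is spanned by
\begin{equation}\label{fields}
X_A=A(z-ie)\,\partial_z+Au\,\partial_u\quad(A\in\fr h),\qquad Q(u,a)\,\partial_z\quad(a\in U).
\end{equation}
The weights of $\fr a$ on $[\fr s,\fr s]$ are real and lie in an open half-space. The group $\Aut(D)^0$ is isomorphic, by $\Ad$, to the identity component of a real algebraic group, and $S$ is a maximal connected split solvable subgroup of it; see \cite{Ka} and \cite[Section 2.2]{Ar}. The Levi decomposition of an algebraic group therefore gives
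\begin{equation}\label{levi}
\fr g=\fr l\ltimes\fr n,\qquad\fr a\subseteq\fr l=[\fr l,\fr l]\oplus\fr z_a\oplus\fr z_c,\qquad\fr n\subseteq[\fr s,\fr s].
\end{equation}
Here $\fr l$ is reductive with centre $\fr z_a\oplus\fr z_c$, where $\fr z_a\subseteq\fr a$ and $\fr z_c$ is the Lie algebra of a compact torus. The algebra $\fr s$ has a decomposition of the same kind, with $\fr l=\fr a$.

\section{Homogeneous vector bundles}\label{S3}

In this section we show that every homogeneous bundle has a frame in which the cocycle of $S$ does not depend on the point of $D$. All bundles are hermitian and holomorphic, and all isomorphisms are isometric.

Orthogonal holomorphic decompositions of a bundle correspond to projections in the finite dimensional $C^*$-algebra of endomorphisms parallel for the Chern connection. So a bundle is a direct sum of irreducible ones, which are unique up to isomorphism. A connected Lie group has no non-trivial finite quotient. Hence the irreducible summands of a bundle homogeneous under such a group are homogeneous as well. The first step of the next proof follows \cite{KM1}; the rest is needed because our groups are not semisimple.

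\begin{lem}\label{lift}
Let $G$ be $S$ or $\Aut(D)^0$, and let $E$ be an irreducible $G$-homogeneous bundle. Then the universal covering group $\tilde G$ acts on $E$. The action is unique up to a unitary character.
\end{lem}

\begin{proof}
The automorphisms of $E$ covering elements of $G$ form a closed group of isometries of the unitary frame bundle, with the metric given by the Bergman metric and the Chern connection. So they form a Lie group. By irreducibility it is a central extension of $G$ by the circle, which gives the uniqueness. We must split the corresponding extension of Lie algebras. Preimages are marked by a hat.

We first show that $\hat{\fr a}$ is abelian. The $(-2)$-eigenspace $V'$ of $\ad\one$ in $\hat{\fr s}$ is an abelian lift of the algebra $V$ of translations, and $\hat{\fr a}$ normalizes it. For $A\in\fr a$, choose a lift $\hat A$, and lift $X_A$ to $\hat X_A\in\hat A+V'_\C$. For $A,A'\in\fr a$, the fields $X_A,X_{A'}$ commute. So $[\hat X_A,\hat X_{A'}]$ is central and lies in $[\hat A,\hat A']+V'_\C$, and therefore equals $[\hat A,\hat A']$. Acting on holomorphic sections, $\hat X_A$ and $\hat X_{A'}$ preserve those that vanish at $p$, and so they act on the fibre $E_p$. Their commutator there is a scalar of trace zero. Thus $[\hat A,\hat A']=0$.

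Now use \eqref{levi}. The preimage of $\exp\fr z_c$ is a compact connected nilpotent group, hence a torus. The connected group generated by $\hat{\fr l}$ normalizes this torus, and so centralizes it. It follows that $\hat{\fr z}_a+\hat{\fr z}_c$ is abelian. By Levi's theorem $[\fr l,\fr l]$ lifts, and by complete reducibility the lift commutes with $\hat{\fr z}_a+\hat{\fr z}_c$. So the extension splits over $\fr l$. The centre of $\fr l$ acts semisimply on $\hat{\fr n}$, so the central line has an $\fr l$-invariant complement in $\hat{\fr n}$. This complement is the sum of the non-zero weight spaces of $\fr a$. It is a subalgebra because those weights lie in an open half-space. This completes the splitting.
\end{proof}

\begin{defn}
A \emph{constant cocycle} is a representation $\rho$ of $S$ on a finite dimensional inner product space $W$ such that $d\rho(\fr t)=0$. Equivalently,
\[
\rho(g_{x,a,h})=e^{\tau(a)}\sigma(h),
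\]
where $\sigma$ is a representation of $H$, and $\tau:U\to\End W$ is a conjugate linear map with commuting values such that $\sigma(h)\tau(a)\sigma(h)^{-1}=\tau(ha)$. We write $E_\rho$ for the bundle $D\times W$ with the norm $\|\rho(g)^{-1}w\|$ at the point $gp$.
\end{defn}

Constant cocycles correspond to complex representations of $\fr s^-$. Taking $h$ scalar shows that each $\tau(a)$ is nilpotent. The group $S$ acts isometrically on $E_\rho$, and the action on sections is
\[
(\pi(g)f)(q)=\rho(g)f(g^{-1}q).
\]

\begin{thm}\label{bundles}
\begin{enumerate}
\item[(i)] Every $S$-homogeneous bundle is isomorphic to some $E_\rho$.
\item[(ii)] $E_\rho$ is irreducible if and only if $\rho$ is not a non-trivial orthogonal direct sum. In that case $E_\rho\cong E_{\rho'}$ if and only if $\rho'$ is unitarily equivalent to $\chi\otimes\rho$ for a unitary character $\chi$.
\item[(iii)] An irreducible $E_\rho$ is $\Aut(D)^0$-homogeneous if and only if, for some unitary character $\chi$, the representation $d(\chi\otimes\rho)|_{\fr s^-}$ extends to a representation $\varrho$ of $\fr q$ which is skew-hermitian on $\fr k$.
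\end{enumerate}
\end{thm}

\begin{proof}
(i) Since $S$ is simply connected, Lemma \ref{lift}, applied to each summand, shows that $S$ acts on the bundle $E$. The abelian algebra $\fr t$ of constant fields then acts on sections as a flat holomorphic connection. Since $D$ is convex, the space $W$ of flat sections trivializes $E$. Give $W$ the inner product of $E_p$. As $\fr t$ is an ideal, $S$ preserves $W$ and acts on it by a constant cocycle $\rho$. The invariance of the metric gives $E\cong E_\rho$.

(ii) The group $S$ acts on the $C^*$-algebra of parallel endomorphisms. The closure of its image is compact, connected and solvable, hence a torus, and so it fixes a maximal abelian $*$-subalgebra pointwise. Thus a reducible $E_\rho$ has an $S$-invariant orthogonal decomposition, and this decomposes $\rho$. The converse is clear. The construction in (i) recovers $\rho$ from the action on $E_\rho$, so the last assertion follows from the uniqueness in Lemma \ref{lift}.

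(iii) If the bundle is homogeneous, take for $\varrho$ the action of $\fr q$ on the fibre at $p$ given by Lemma \ref{lift}. Conversely, since $D$ is contractible, the stabilizer of $p$ in the universal cover of $\Aut(D)^0$ is connected and simply connected. So $\varrho|_{\fr k}$ integrates to a unitary representation of it. By \cite[Theorem 3.6]{TW}, $\varrho$ induces a homogeneous hermitian holomorphic bundle. Its constant cocycle is $\chi\otimes\rho$.
\end{proof}

\section{Construction of the Hilbert spaces}\label{S4}

In this section we attach a Hilbert space $\cA_\rho$ and a matrix $P_\rho$ to each admissible constant cocycle. For any constant cocycle, put
\[
B(h)=\chi_{-d}(h)\sigma(h),\qquad B_\xi=B(h_\xi)\quad(\xi\in\Omega^*).
\]

\begin{lem}\label{growth}
If $\rho$ is admissible, there exist $\kappa\in(0,\frac12)$ and $C$ such that
\[
\|B_{\xi+t\ell}^{-1}B_{\xi+s\ell}\|\le C(t/s)^\kappa\qquad(0<s\le t)
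\]
whenever $\xi\in\overline{\Omega^*}$, $\ell\in\cE$ and $\xi+\ell\in\Omega^*$.
\end{lem}

\begin{proof}
The set $\mathcal X=\{x\in\cE:x\le\one\}$ is compact. For $x\in\mathcal X$ and $\theta\in\R$, define $h(\theta,x)\in H$ and $x^\theta$ by
\[
h(\theta,x)\cdot\one=\one-x+e^\theta x,\qquad x^\theta=e^\theta\,h(\theta,x)^{-1}\cdot x.
\]
Since $\one-x^\theta=h(\theta,x)^{-1}\cdot(\one-x)\geq0$, we have $x^\theta\in\mathcal X$. Applying $h(\theta,x)$ to $\one-x^\theta+e^{\theta'}x^\theta$ gives
\begin{equation}\label{cocycle}
h(\theta+\theta',x)=h(\theta,x)\,h(\theta',x^\theta).
\end{equation}
In particular, $x\mapsto x^\theta$ is a continuous flow on $\mathcal X$.

The first diagonal entry of $x^\theta$ is $e^\theta x_1/(1-x_1+e^\theta x_1)$. At a fixed point, therefore, $x_1\in\{0,1\}$. Since $0\le x\le\one$, the other blocks in the first row and column of $x$ vanish, and the argument can be repeated on the remaining blocks. So every fixed point is $\one_I$ for some $I\in\cI\cup\{\emptyset\}$. For any $x$, the matrix $x^\theta$ is a bounded semi-algebraic function of $e^\theta$. Hence it converges as $\theta\to\infty$, and the limit is a fixed point.

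The eigenvalues of the one-parameter group $B(h(\theta,\one_I))^{-1}$ are
\[
\exp\Big(-\frac\theta2\sum_{k\in I}(\lambda_k-d_k)\Big),
\]
where $\lambda$ runs over the weights. By admissibility, there are $\kappa\in(0,\frac12)$ and $T\geq1$ such that $\|B(h(T,x))^{-1}\|<\frac12e^{\kappa T}$ at every fixed point $x$, and hence in a neighbourhood of the fixed points. Every trajectory eventually stays in this neighbourhood. So by \eqref{cocycle}, for each $x\in\mathcal X$ there is $T_x\geq1$ with $\|B(h(T_x,x))^{-1}\|<e^{\kappa T_x}$. This inequality persists near $x$, and by compactness finitely many values of $T_x$ suffice. Cut a trajectory successively into pieces of these lengths, with a remainder of bounded length. Then \eqref{cocycle} gives
\[
\|B(h(\theta,x))^{-1}\|\le Ce^{\kappa\theta}\qquad(x\in\mathcal X,\ \theta\geq0).
\]
Finally, put $x=s\,h_{\xi+s\ell}^{-1}\cdot\ell$ and $e^\theta=t/s$. Then $x\in\mathcal X$ and $h_{\xi+t\ell}=h_{\xi+s\ell}\,h(\theta,x)$, and the lemma follows.
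\end{proof}

\begin{cor}\label{conv}
If $\rho$ is admissible, then $\int_{\Omega^*}e^{-\ip y\xi}\|B_\xi\|^2d\xi<\infty$ for every $y\in\Omega$.
\end{cor}

\begin{proof}
For $\eta\in\overline{\Omega^*}$, the set $\eta+\Omega^*$ is a disjoint union of half-lines $\{\xi+s\one_k:s>0\}$ with $\xi\in\overline{\Omega^*}$. On each of them $\|B_{\xi+s\one_k}\|\le Cs^{-\kappa}\|B_{\xi+t\one_k}\|$ for $s\le1\le t\le2$. Since $2\kappa<1$, the integral over $\eta+\Omega^*$ is at most a constant times the integral over $\eta+\one_k+\Omega^*$. After $m$ steps we arrive at $\one+\Omega^*$, where $B_\xi$ grows polynomially by \eqref{poly}.
\end{proof}

We now deal with the variable $u$. For an inner product $R$ on $U$, let $\gamma_R$ be the probability measure proportional to $e^{-R(u,u)}du$, and write $\gamma_\xi=\gamma_{Q_\xi}$. Let $F$ be the Fock space of entire functions in $L^2(\gamma_\one)$. Put $\tau_\nu=\tau(\varepsilon_\nu)$ and
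\[
\Xi=\exp\Big(\sum_\nu\tau_\nu\frac\partial{\partial u_\nu}\Big),\qquad\Delta X=\sum_\nu\tau_\nu X\tau_\nu^*\quad(X\in\End W).
\]
Both $\Xi$ and $\Xi^{-1}$ are differential operators of finite order on $W$-valued entire functions. The role of $\Xi$ is like that of the intertwining operator $\Gamma$ in \cite{KM2}. Since $\tau(u)^*=\sum u_\nu\tau_\nu^*$, we have
\begin{equation}\label{xi}
\Xi^{\pm1}\big(Xe^{\tau(u)^*}\big)=(e^{\pm\Delta}X)\,e^{\tau(u)^*}.
\end{equation}
Applying $\Xi$ in both variables to the kernel $Pe^{(u,u')}$ therefore yields
\begin{equation}\label{kP}
k_P(u,u')=e^{(u,u')}e^{\tau(u')}(e^\Delta P)\,e^{\tau(u)^*}.
\end{equation}

\begin{lem}\label{fock}
The map $\Xi$ is a Banach space isomorphism of $F\otimes W$ onto the space $F_\tau$ of entire $\psi:U\to W$ with $\int\|e^{-\tau(u)}\psi(u)\|^2d\gamma_\one(u)<\infty$.
\end{lem}

\begin{proof}
The maps $\psi\mapsto e^{(u,a)-|a|^2/2}e^{\tau(a)}\psi(u-a)$ are unitary on $F_\tau$. So its reproducing kernel satisfies $k(a,a)=e^{|a|^2}e^{\tau(a)}k(0,0)e^{\tau(a)^*}$. By polarization, $k=k_P$ with $P=e^{-\Delta}k(0,0)$. Hence $\Xi^{-1}F_\tau$ has the kernel $Pe^{(u,u')}$, and $P\geq0$. This space contains all constant functions, so $P>0$.
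\end{proof}

Let $\rho$ be admissible. For $\varphi\in L^2(\Omega^*;F\otimes W)$, define
\begin{equation}\label{model}
\hat f(\xi,u)=B_\xi\,(\Xi\varphi(\xi))(h_\xi^{-1}u),\qquad f(z,u)=\int_{\Omega^*}e^{i\ip z\xi}\hat f(\xi,u)\,d\xi .
\end{equation}
By \eqref{kP} and Corollary \ref{conv}, the integral converges locally uniformly on $D$. The map $\varphi\mapsto f$ is injective by uniqueness of the Fourier transform. Let $\cA_\rho$ be its range. If $P>0$ and $F\otimes W$ is normed so as to have the kernel $Pe^{(u,u')}$, then $\cA_\rho$ has the reproducing kernel
\begin{equation}\label{KP}
K_P(z,u;z',u')=\int_{\Omega^*}e^{i\ip{z-\bar z'}\xi+Q_\xi(u,u')}\,e^{\tau(u')}B_\xi(e^\Delta P)B_\xi^*\,e^{\tau(u)^*}d\xi .
\end{equation}
By Lemma \ref{fock} and the substitution $u\mapsto h_\xi u$, all these norms are equivalent to the one given by
\begin{equation}\label{norm}
\|f\|^2=\int_{\Omega^*}\|\hat f(\xi,\cdot)\|_\xi^2\,d\xi,\qquad\|\psi\|_\xi^2=\int_U\|B_\xi^{-1}e^{-\tau(u)}\psi(u)\|^2d\gamma_\xi(u).
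\end{equation}
Moreover, every measurable $\hat f$ that is entire in $u$ and has finite norm \eqref{norm} occurs in \eqref{model}.

Formula \eqref{model} is compatible with invariant subspaces and quotients. So if $\rho'$ is a subrepresentation of $\rho$ with quotient $\rho''$, then the natural sequence
\begin{equation}\label{exact}
0\to\cA_{\rho'}\to\cA_\rho\to\cA_{\rho''}\to0
\end{equation}
is exact.

The integral \eqref{KP} makes sense for every $P\in\End W$. A change of variables gives $K_P(gp,gp)=\rho(g)K_P(p,p)\rho(g)^*$. If $K_P(p,p)=0$, then $K_P$ vanishes on the diagonal, and $P=0$ by uniqueness of the Laplace transform. This justifies the following definition.

\begin{defn}
For an admissible constant cocycle $\rho$, let $P_\rho\in\End W$ be the unique solution of the linear equation
\begin{equation}\label{Prho}
\int_{\Omega^*}e^{-2\ip e\xi}B_\xi\,(e^\Delta P_\rho)\,B_\xi^*\,d\xi=I_W .
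\end{equation}
\end{defn}

Thus, if $P_\rho>0$, the kernel $K_{P_\rho}$ of $\cA_\rho$ induces exactly the metric of $E_\rho$.

\section{Boundedness and the closed range property}\label{S5}

In this section $\rho$ is admissible and $r=\dim W$. We prove that multiplication by the components of $\zeta$ on $\cA_\rho$ is a Cowen-Douglas tuple.

\subsection{Boundedness}
The function $e^{-\tau(u)}\psi(u)$ in \eqref{norm} is annihilated by $\bar\partial_v^{\,r}$ for every direction $v\in U$. We begin with an estimate for such functions.

\begin{lem}\label{gauss}
Let $G$ be a smooth function on $U$ with $\bar\partial_v^{\,r}G=0$ for all $v\in U$. Let $R$ be an inner product and $R_0$ a non-negative hermitian form on $U$. Then
\[
\int|G(u)|^2\big(1+R_0(u,u)\big)\,d\gamma_{R+R_0}\le C\int|G|^2d\gamma_R,
\]
where $C$ depends only on $r$ and $\dim U$.
\end{lem}

\begin{proof}
We have $(1+R_0(u,u))\,d\gamma_{R+R_0}\le2^{1+\dim U}d\gamma_{R+R_0/2}$. So it suffices to bound the norm in $L^2(\gamma_{R'})$ by the norm in $L^2(\gamma_R)$ when $R'\geq R$. Diagonalize both forms and change one variable at a time. This reduces the problem to $U=\C$, $R=|u|^2$ and $R'=c|u|^2$ with $c\geq1$.

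If $c\le2$, then $\gamma_{R'}\le2\gamma_R$. Suppose $c\geq2$. Ellipticity of $\bar\partial^r$ gives $|G(0)|^2\le C\int|G|^2d\gamma_R$. Applying this to $e^{-u\bar a-|a|^2/2}G(u+a)$ gives $|G(a)|^2\le Ce^{|a|^2}\int|G|^2d\gamma_R$. It remains to note that $\int e^{|a|^2}d\gamma_{R'}=c/(c-1)\le2$.
\end{proof}

\begin{thm}\label{bounded}
The components of $\zeta$ are bounded multipliers of $\cA_\rho$.
\end{thm}

\begin{proof}
It is enough to treat $(z_j+i)^{-1}$ and, when $j=k(\nu)$, also $u_\nu(z_j+i)^{-1}$. Extend $\hat f$ by zero outside $\Omega^*$. Multiplication by $(z_j+i)^{-1}$ replaces $\hat f$ by $-i\int_0^\infty e^{-t}\hat f(\xi-t\ell_j,u)\,dt$. The cone $\Omega^*$ is a disjoint union of half-lines $\xi_s=\xi+s\ell_j$, $s>0$, with $\xi\in\partial\Omega^*$, and both operators act on each half-line separately.

For $s<t$, Lemmas \ref{growth} and \ref{gauss} give
\[
\|\psi\|_{\xi_t}\le C(t/s)^\kappa\|\psi\|_{\xi_s},\qquad\|u_\nu\psi\|_{\xi_t}\le C(t-s)^{-1/2}(t/s)^\kappa\|\psi\|_{\xi_s}.
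\]
In the second inequality $j=k(\nu)$, so that $|u_\nu|^2\le Q_{\ell_j}(u,u)$. Put $N(s)=\|\hat f(\xi_s,\cdot)\|_{\xi_s}$ and $\omega(t)=(1+t^{-1/2})e^{-t}$ for $s,t>0$. Since $(t/s)^\kappa\le1+(t-s)^\kappa s^{-\kappa}$, the corresponding norm function of either image is at most a constant times
\[
\omega*N+(t^\kappa\omega)*(s^{-\kappa}N).
\]
Here $\omega\in L^1$, and $t^\kappa\omega\in L^1\cap L^2$ because $\kappa>0$. The function $s^{-\kappa}N$ has norm at most $C\|N\|_2$ in $L^1(0,1)$, because $\kappa<\frac12$, and also in $L^2(1,\infty)$. By Young's inequality, the displayed function has $L^2$ norm at most $C\|N\|_2$. Integration over the half-lines completes the proof.
\end{proof}

\subsection{Closed range}
We solve Gleason's problem in $\cA_\rho$. The proof uses Leibenson's formula (see \cite[Section 6.6]{Ru}), cut into two parts that are treated differently.

\begin{thm}\label{gleason}
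For each $q\in D$, the space $\mathcal J_q=\sum_{j=1}^n(\zeta_j-\zeta_j(q))\cA_\rho$ equals $\{f\in\cA_\rho:f(q)=0\}$. Consequently, multiplication by $\zeta$ on $\cA_\rho$, with any of the kernels $K_P$, $P>0$, is a Cowen-Douglas tuple of rank $r$ over $\zeta(D)$.
\end{thm}

\begin{proof}
Evaluation at $q$ is surjective, since $K_P(q,q)>0$, and it vanishes on $\mathcal J_q$. So the first assertion amounts to $\operatorname{codim}\mathcal J_q\le r$. The second follows by taking the adjoint of the row operator whose range is $\mathcal J_q$. The codimension is subadditive in the sequence \eqref{exact}. By Lie's theorem we may therefore assume $r=1$. Then $\tau=0$, and composition with elements of $S$ preserves $\cA=\cA_\rho$.

Let $\cA^{(N)}$ consist of those $f$ whose products with all polynomials in $(z,u)$ of degree at most $N$ lie in $\cA$. Let $\mathcal P$ be the space of functions that are holomorphic and bounded by a polynomial in $|z|+|u|$ on some domain $D-iy$, $y\in\Omega$. Put $\Theta=\prod_j(z_j+i)^{-1}$. We make two claims.
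\begin{enumerate}
\item[(A)] If $f\in\cA^{(2)}$ and $f(q)=0$, then $f=\sum A_jf_j$, where the $A_j$ are affine functions vanishing at $q$ and $f_j\in\cA^{(1)}+\mathcal P$.
\item[(B)] If $G\in\mathcal P$, then $\Theta^NG\in\cA^{(1)}$ for all large $N$.
\end{enumerate}
These claims imply the theorem. Indeed, the product of $\Theta$ with any affine function is a polynomial in $\zeta$, so $\Theta^2\cA\subseteq\cA^{(2)}$. By \eqref{zeta}, an affine function $A$ vanishing at $q$ is a combination of the $\zeta_j-\zeta_j(q)$ with affine coefficients, so $A\cdot\cA^{(1)}\subseteq\mathcal J_q$. Hence, if $f\in\cA$ and $f(q)=0$, then $\Theta^Nf\in\mathcal J_q$ for large $N$. Also $(\Theta^N-\Theta(q)^N)f\in\mathcal J_q$, so $f\in\mathcal J_q$.

\textit{Proof of} (A). The statement is invariant under $S$, so we take $q=p$. Put $\phi_t(z,u)=(ie+t^2(z-ie),tu)$ for $0\le t\le1$. Then
\[
f=\sum_j(z-ie)_j\int_0^12t\,(\partial_{z_j}f)\circ\phi_t\,dt+\sum_\nu u_\nu\int_0^1(\partial_{u_\nu}f)\circ\phi_t\,dt .
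\]
For $t\le\frac12$, the map $\phi_t$ sends $D-ie$ into $\overline D+ie/2$. By \eqref{KP}, $f$ is bounded on $D+ie/4$. By Cauchy's inequalities its first derivatives are $O(1+|u|)$ on $\overline D+ie/2$. So the integrals over $[0,\frac12]$ belong to $\mathcal P$.

Let $\partial$ be one of the derivatives above, let $c$ be a bounded function, and let $G\in\cA^{(1)}$. We show that
\begin{equation}\label{leib}
\int_{1/2}^1c(t)\,(\partial G)\circ\phi_t\,dt\in\cA .
\end{equation}
The derivative $\partial_{z_j}$ multiplies $\hat G$ by a linear function of $\xi$. In the Fock space of $\gamma_\xi$, the norm of $\partial_{u_\nu}\psi$ is at most that of $Q_\xi(u,\varepsilon_\nu)\psi$. In both cases, therefore,
\[
\|\widehat{\partial G}(\xi,\cdot)\|_\xi\le C\ip e\xi N(\xi),\qquad N(\xi)=\|\hat G(\xi,\cdot)\|_\xi+\sum_\nu\|u_\nu\hat G(\xi,\cdot)\|_\xi,
\]
and $N\in L^2(\Omega^*)$. Composition with $\phi_t$ multiplies the transform by $e^{-(1-t^2)\ip e\xi}$ and then applies the dilation $(z,u)\mapsto(t^2z,tu)$. For $\frac12\le t\le1$ these dilations are uniformly bounded on $\cA$, and they multiply frequencies by $t^2$. Split $\hat G$ according to the sets $\Sigma_k=\{2^k\le\ip e\xi<2^{k+1}\}$, $k\in\mathbb Z$. The contribution of $\Sigma_k$ to \eqref{leib} has norm at most
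\[
C\|N\|_{L^2(\Sigma_k)}\int_{1/2}^12^ke^{-(1-t^2)2^k}dt\le C\|N\|_{L^2(\Sigma_k)},
\]
and its transform is carried by $\Sigma_{k-2}\cup\Sigma_{k-1}\cup\Sigma_k$. Summing squares proves \eqref{leib}.

If $A$ is affine, then $A_t=A\circ\phi_t^{-1}$ is affine with coefficients bounded for $\frac12\le t\le1$, and
\[
A\cdot(\partial f)\circ\phi_t=\big(\partial(A_tf)-(\partial A_t)f\big)\circ\phi_t .
\]
Since $f\in\cA^{(2)}$, it follows from \eqref{leib} that the integrals over $[\frac12,1]$ belong to $\cA^{(1)}$.

\textit{Proof of} (B). As $\mathcal P$ is stable under multiplication by polynomials, it suffices to show that $G_N=\Theta^NG$ lies in $\cA$. Choose $y\in\Omega$ so small that $G$ is polynomially bounded on $D-2iy$ and $\ip y{\ell_j}\le\frac14$ for all $j$. On $D-2iy$ we have $|\Theta|\le C(1+|z|)^{-1}$ and $|u|^2\le C(1+|z|)$. So for large $N$, the function $G_N$ decays there as any prescribed power of $|z|+|u|$. The integral
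\[
\hat G_N(\xi,u)=(2\pi)^{-\dim V}\int_Ve^{-i\ip{x+iy'}\xi}G_N(x+iy',u)\,dx
\]
does not depend on $y'\in Q(u,u)-2y+\Omega$, by Cauchy's theorem. It is entire in $u$. Letting $y'\to\infty$ shows that it vanishes for $\xi\notin\overline{\Omega^*}$.

Take $y'=Q(u,u)-y$. Given $L$, for large $N$ the $\xi$-derivatives of $e^{-\ip{y'}\xi}\hat G_N$ of order at most $L$ are $O((1+|u|)^{-L})$. Taylor's formula at the nearest point of $\partial\Omega^*$ gives
\[
|\hat G_N(\xi,u)|\,e^{-Q_\xi(u,u)/2}\le Ce^{-\ip y\xi}\min\big(1,\operatorname{dist}(\xi,\partial\Omega^*)\big)^L(1+|u|)^{-L}.
\]
Now $\operatorname{dist}(\xi,\partial\Omega^*)\le C\|\xi^{-1}\|^{-1}$, the normalizing constant of $\gamma_\xi$ is a polynomial in $\xi$, and $B_\xi^{-1}$ is controlled by \eqref{poly}. So the norm \eqref{norm} of $G_N$ is finite if $L$ is large.
\end{proof}

\section{Classification of homogeneous tuples in $\mathrm B_r(\cD)$}\label{S6}

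In this section we prove that the tuples just constructed are the only ones. Let $\rho$ be any constant cocycle. Let $\cH$ be a Hilbert space of holomorphic $W$-valued functions on $D$ whose reproducing kernel satisfies
\begin{equation}\label{diag}
K(gp,gp)=\rho(g)\rho(g)^*\qquad(g\in S).
\end{equation}
Then $\pi$ is unitary on $\cH$. The algebra $\cM$ of scalar multipliers of $\cH$ consists of bounded holomorphic functions, and $S$ acts on it isometrically by composition. It is closed under norm bounded pointwise limits and under averaging of translates against finite measures on $S$. For $\beta\in C_c^\infty(\Omega^*)$, put
\[
b_\beta(z,u)=\int e^{i\ip z\xi}\beta(\xi)\,d\xi .
\]

\begin{lem}\label{mult}
If $\cM$ separates the points of $D$, then $b_\beta\in\cM$ for every $\beta\in C_c^\infty(\Omega^*)$.
\end{lem}

\begin{proof}
For $b\in\cM$, the function $b(\cdot,0)$ is the Laplace transform of a distribution $\hat b$ supported in $\overline{\Omega^*}$. By averaging over translations by $V$, we can multiply $\hat b$ by any test function. Let $\Sigma$ be the closure of the union of the supports of all $\hat b$. It is invariant under dilations.

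Given $\xi_1,\xi_2\in\Sigma$, choose $b_1,b_2\in\cM$ whose transforms are non-zero and supported near $\xi_1$ and $\xi_2$. Then $\widehat{b_1b_2}$ is non-zero and supported near $\xi_1+\xi_2$. So $\Sigma$ is a convex cone. If it lay in a hyperplane $x^\perp$, then every bounded function $b(\cdot,0)$ would be constant in the direction $x$, contrary to the hypothesis. Hence $\Sigma$ has an interior point, and $\beta\hat b\neq0$ for some $b\in\cM$ and $\beta\in C_c^\infty(\Omega^*)$.

Next we remove the dependence on $u$. Write $d\gamma_\xi=c(\xi)e^{-Q_\xi(a,a)}da$ and consider the Schwartz function
\[
\Psi(x,a)=(2\pi)^{-\dim V}\int\beta(\xi)c(\xi)e^{-i\ip x\xi-Q_\xi(a,a)/2}d\xi .
\]
We claim that the multiplier $\int\Psi(x,a)\,b\circ g_{x,a,\one}\,dx\,da$ is independent of $u$ and has the transform $\beta\hat b$. This is an identity for bounded holomorphic $b$ which is preserved by bounded pointwise limits. So in proving it we may multiply $b$ by $\prod_j(1-i\epsilon z_j)^{-2}$. Then $b=\int e^{i\ip z\xi}\psi(\xi,u)d\xi$, where $\psi$ is entire in $u$ and $|\psi(\xi,u)|\le Ce^{Q_\xi(u,u)/2}$. The transform of the average is
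\[
\beta(\xi)\int e^{-Q_\xi(u,a)}\psi(\xi,u+a)\,d\gamma_\xi(a)=\beta(\xi)\psi(\xi,0),
\]
by the reproducing formula of the Fock space at the point $-u$. This proves the claim.

Since $H$ acts simply transitively on $\Omega^*$, averaging over $H$ against a smooth approximate identity now gives $b_{\beta_0}\in\cM$ for some non-zero $\beta_0\in C_c^\infty(\Omega^*)$. We may translate $\beta_0$ by $H$ and multiply it by test functions. A partition of unity completes the proof.
\end{proof}

\begin{prop}\label{necessary}
If $\cM$ separates the points of $D$, then $\rho$ is admissible, $P_\rho>0$ and $K=K_{P_\rho}$.
\end{prop}

\begin{proof}
\textit{Step 1: the spectral measure.} On the tube $u=0$, the kernel $K$ is invariant under translations by $V$. By Bochner's theorem it equals $\int_Ze^{i\ip{z-\bar z'}\xi}d\mu(\xi)$ there, for a unique positive $\End W$-valued measure $\mu$. For $y\in\Omega$, the function $K(ity,0;ity,0)$ grows at most polynomially as $t\to\infty$, so $\mu$ is supported in $\overline{\Omega^*}$. By uniqueness, $\mu(h\cdot A)=\sigma(h)\mu(A)\sigma(h)^*$ for bounded Borel sets $A$. The uniqueness of Haar measure on $H$ then gives
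\[
d\mu=B_\xi(e^\Delta P)B_\xi^*\,d\xi\quad\text{on }\Omega^*
\]
for some hermitian $P$. Moreover,
\begin{equation}\label{Kmu}
K(z,u;z',u')=\int e^{i\ip{z-\bar z'}\xi+Q_\xi(u,u')}\,e^{\tau(u')}d\mu(\xi)\,e^{\tau(u)^*},
\end{equation}
because the two sides agree on the diagonal by \eqref{diag}.

\textit{Step 2: $\mu$ has no mass on $\partial\Omega^*$.} Let $\cH_0$ be the restriction of $\cH$ to the tube. The map $\varphi\mapsto\int e^{i\ip z\xi}d\mu(\xi)\varphi(\xi)$ identifies $L^2(\mu)$ with $\cH_0$. Take $\beta\in C_c^\infty(\Omega^*)$ with $\int\beta=1$. The multipliers $b_\beta(\epsilon z)$ all have the same norm and tend to $1$ pointwise as $\epsilon\to0$. So $b_\beta(\epsilon z)f\to f$ weakly for every $f\in\cH_0$. The transforms of these products have closed supports contained in $\Omega^*$. Hence the products lie in the closed subspace of those $\varphi$ that vanish on $\partial\Omega^*$. This subspace is therefore all of $L^2(\mu)$, and $\mu(\partial\Omega^*)=0$.

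\textit{Step 3: $P>0$.} For $f\in\cH$, let $\hat f(\xi,u)$ be the distributional transform in $z$. Define a $W$-valued distribution on $\Omega^*$ by
\[
(\mathcal Rf)(\xi)=\Xi^{-1}\big(B_\xi^{-1}\hat f(\xi,h_\xi\,\cdot)\big)(0).
\]
It is a finite combination of the distributions $\partial_u^\alpha\hat f(\xi,0)$ with smooth coefficients. Fix $\beta\in C_c^\infty(\Omega^*)$ and $w\in W$. The functional $f\mapsto\int\beta\,\ip{\mathcal Rf}w\,d\xi$ is a finite sum of integrals of $\partial_u^\alpha f(x+ie,0)$ against Schwartz functions of $x$. It is bounded on $\cH$, since translations are unitary. Its squared norm is obtained by applying it to $K$ in both variables. By \eqref{Kmu} and \eqref{kP}, the result is $\ip{Pw}w\int|\beta|^2$. Thus $P\geq0$, and every $\mathcal Rf$ takes its values in the range of $P$.

By Lemma \ref{mult}, we may apply this to $f=b_\beta K(\cdot,p)w$. Its transform is the smooth function $X(\xi)e^{\tau(u)^*}w$, where $X(\xi)=\int\beta(\xi-\eta)e^{-\ip e\eta}d\mu(\eta)$. By \eqref{xi},
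\[
(\mathcal Rf)(\one)=\big(e^{-\Delta}X(\one)\big)w .
\]
It remains to choose $\beta$ so that this matrix is invertible. Since $K(p,p)=I_W$, there is $\omega\in C_c^\infty(Z)$ with $X_1=\int\omega\,d\mu>0$. For small $\epsilon>0$, the formula $\beta(\one-\eta)=e^{\ip e\eta}\omega(\eta/\epsilon^2)$ defines an element of $C_c^\infty(\Omega^*)$. With $\sigma_\epsilon=\sigma(\epsilon\one)$, we have $X(\one)=\sigma_\epsilon X_1\sigma_\epsilon^*$ and $\sigma_\epsilon^{-1}\tau_\nu\sigma_\epsilon=\epsilon\tau_\nu$. Hence
\[
e^{-\Delta}X(\one)=\sigma_\epsilon\big(e^{-\epsilon^2\Delta}X_1\big)\sigma_\epsilon^*,
\]
which is invertible for small $\epsilon$. So $P>0$.

\textit{Step 4: $\rho$ is admissible.} By Steps 2 and 3, $\cH_0$ is the space of Laplace transforms of all $\hat f$ with $\int_{\Omega^*}\|B_\xi^{-1}\hat f(\xi)\|^2d\xi<\infty$, with an equivalent norm. Take a non-zero $\beta\geq0$ in $C_c^\infty(\Omega^*)$. Let $h$ be diagonal with $h_k=1$, and let its other entries tend to $0$. Then $h\cdot\xi\to\xi_k\one_k$. So $b_\beta(h^{-1}z)$ converges pointwise to
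\[
\int_0^\infty e^{it\ip z\ell}\beta_k(t)\,dt,\qquad\ell=\one_k,
\]
where $\beta_k\in C_c^\infty(0,\infty)$ is non-negative and non-zero. This function is therefore a multiplier. Acting by $H$ and passing to the limit again, we may take for $\ell$ any point of $\overline{H\cdot\one_k}$. In particular, given $I\in\cI$, we may take $\ell=\one_I$ for a suitable $k$.

Let $\lambda$ be a weight, and put $c=\sum_{l\in I}(\re\lambda_l-d_l)$. On the half-line $\xi_t=\one-\one_I+t\one_I$, $t>0$, the matrices $B_{\xi_t}$ form a multiplicative one-parameter group. It has a unit eigenvector $w$ with $\|B_{\xi_t}^{-1}w\|^2=t^{-c}$. Apply the multiplier to $\hat f(\xi_t+\eta)=\psi(t)\omega(\eta)w$. Here $\psi$ is bounded with compact support in $(0,\infty)$, the variable $\eta$ runs over a hyperplane transversal to $\one_I$, and $\omega$ is a unit vector in $L^2$ whose support shrinks to $0$. In the limit we obtain
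\[
\int_0^\infty|\beta_k*\psi|^2\,t^{-c}dt\le C\int_0^\infty|\psi|^2\,t^{-c}dt .
\]
Take $\psi(t)=t^c$ on $[\epsilon,\delta]$ and $\psi=0$ elsewhere, with $\delta$ small and fixed. Put $N_\epsilon=\int_\epsilon^\delta t^cdt$. The right side is $CN_\epsilon$. On a fixed interval, $\beta_k*\psi$ is at least a fixed positive multiple of $N_\epsilon$. So $N_\epsilon^2\le C'N_\epsilon$ for all $\epsilon$, which forces $c>-1$.

Thus $\rho$ is admissible and $K=K_P$. Finally, $K(p,p)=I_W$ gives $P=P_\rho$.
\end{proof}

\begin{thm}\label{main}
Let $D$ be any homogeneous Siegel domain and $\rho$ a constant cocycle of dimension $r$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E_\rho$ is the bundle of a Cowen-Douglas tuple over some bounded realization of $D$.
\item[(b)] $E_\rho$ is the bundle of a Cowen-Douglas tuple over $\zeta(D)$.
\item[(c)] There is a Hilbert space of holomorphic functions whose kernel satisfies \eqref{diag} and whose scalar multipliers separate the points of $D$.
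\item[(d)] $\rho$ is admissible and $P_\rho>0$.
\end{enumerate}
Every $S$-homogeneous Cowen-Douglas tuple, over any bounded realization, is unitarily equivalent to multiplication by the coordinates on the space $\cA_\rho$ with kernel $K_{P_\rho}$, for some $\rho$ satisfying {\rm(d)}. Irreducibility, unitary equivalence and homogeneity with respect to $\Aut(D)^0$ are decided by Theorem \ref{bundles}{\rm(ii)} and {\rm(iii)}.
\end{thm}

\begin{proof}
Clearly (b) implies (a). Since coordinates separate points, (a) implies (c). Proposition \ref{necessary} shows that (c) implies (d). Theorems \ref{bounded} and \ref{gleason} show that (d) implies (b). The remaining assertions follow from Theorem \ref{bundles} and Proposition \ref{necessary}.
\end{proof}

For $r=1$ the condition $P_\rho>0$ is automatic. Suppose that $\Omega$ is an irreducible symmetric cone with root multiplicity $a$. Then $\cE$ consists of elements of Jordan rank at most one, so $\cI$ consists of singletons and admissibility reads $\re\lambda_k>(m-1)a/2$. For scalar weights this is the continuous part of the Wallach set, in agreement with \cite{BM,AZ}.

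\section{Similarity}\label{S7}

In this section we determine the similarity classes, first for $S$ and then for $\Aut(D)^0$.

\subsection{Homogeneity with respect to $S$}
For $\theta\in\R^m$, let $W_\theta$ be the sum of the generalized weight spaces of $\fr a$ in $W$ with $\im\lambda=\theta$. The weights of $\fr a$ on $\fr s$ are real, so each $W_\theta$ is invariant under $\rho$. Let $\rho^\flat$ be the constant cocycle equal to $\chi_{-i\theta}\otimes\rho$ on $W_\theta$. It has real weights, and it differs from $\rho$ by a bounded representation that commutes with $\rho$.

\begin{thm}\label{sim}
Two Cowen-Douglas tuples over the same bounded realization, with bundles $E_\rho$ and $E_{\rho'}$, are similar if and only if $\rho^\flat$ and $(\rho')^\flat$ are isomorphic representations. Over $\zeta(D)$, the similarity classes of $S$-homogeneous Cowen-Douglas tuples correspond bijectively to the isomorphism classes of admissible constant cocycles with real weights.
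\end{thm}

\begin{proof}
By \eqref{norm}, $\cA_\rho=\cA_{\rho^\flat}$ with equivalent norms. So an isomorphism of $\rho^\flat$ with $(\rho')^\flat$, applied pointwise, is a similarity.

Conversely, the adjoint of a similarity maps joint eigenspaces onto joint eigenspaces. So the similarity is multiplication by an invertible holomorphic function $\Phi:D\to\operatorname{Hom}(W,W')$ with $\Phi K\Phi^*\le C^2K'$ on the diagonal. That is,
\begin{equation}\label{Phi}
\|\rho'(g)^{-1}\Phi(gp)\rho(g)\|\le C\qquad(g\in S),
\end{equation}
and $\Phi^{-1}$ satisfies the corresponding estimate.

Fix $g$. The function $z\mapsto\rho'(g)^{-1}\Phi(gp+z)\rho(g)$ is bounded by $C$ on $V$, because $\rho$ and $\rho'$ are trivial on translations. By \eqref{Phi} and \eqref{poly}, it has polynomial growth on each half-plane $\{x+\omega y:\im\omega\geq0\}$, $x\in V$, $y\in\Omega$. By the Phragm\'en-Lindel\"of principle it is bounded by $C$ on $V+i\Omega$. Therefore the functions $\Phi(\cdot+ite)$ satisfy \eqref{Phi}, and by Cauchy's inequalities their $z$-derivatives tend to $0$ as $t\to\infty$. The same holds for their inverses. A subsequence converges to an invertible entire function $\Phi_0(u)$ of $u$ alone which satisfies \eqref{Phi}.

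In particular, $e^{-\tau'(u)}\Phi_0(u)e^{\tau(u)}$ is bounded. It follows that $\Phi_0$ is a polynomial. The bounded function is then a polynomial in $u$ and $\bar u$, and so it is a constant $T$. Now $\Phi_0(u)=e^{\tau'(u)}Te^{-\tau(u)}$ is both holomorphic and anti-holomorphic, so $\Phi_0=T$. By \eqref{Phi}, the invertible matrix $T$ has a bounded orbit in the representation $\operatorname{Hom}(\rho^\flat,(\rho')^\flat)$. Every element of $\fr s$ acts in this representation with real eigenvalues. Hence a vector with a bounded orbit is fixed, and $T$ is the required isomorphism.

Finally, let $\rho$ be admissible and take any $P>0$. By Theorem \ref{gleason}, $K_P$ gives a Cowen-Douglas tuple over $\zeta(D)$. Its bundle is $E_\rho$, with the inner product on $W$ given by $K_P(p,p)^{-1}$. So every admissible isomorphism class occurs.
\end{proof}

\subsection{Homogeneity with respect to $\Aut(D)^0$}
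Following \cite{KM2}, call an $\Aut(D)^0$-homogeneous Cowen-Douglas tuple \emph{basic} if its bundle is induced by an irreducible representation $\varrho$ of $\fr q$.

\begin{thm}\label{dich}
\begin{enumerate}
\item[(i)] If $D$ is symmetric, then every $\Aut(D)^0$-homogeneous Cowen-Douglas tuple, over any bounded realization, is similar to a direct sum of basic tuples.
\item[(ii)] If $D$ is not symmetric, then there is an $\Aut(D)^0$-homogeneous Cowen-Douglas tuple of rank $n=\dim D$ over $\zeta(D)$ which is not similar to any direct sum of basic tuples.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $\fr q=\fr k_\C\ltimes\fr p^-$, where the abelian ideal $\fr p^-$ consists of the fields vanishing to second order at $p$. The centre of $\fr k_\C$ contains a field $R_0$ whose linear part at $p$ is the identity, and $\ad R_0$ is a non-zero scalar on $\fr p^-$. The field $R=(z-ie)\partial_z+u\partial_u$ also lies in $\fr q$, since it is a complex combination of the generators of dilations, translations and the rotations $u\mapsto e^{i\theta}u$. As $R-R_0\in\fr p^-$, we have $R=e^{\ad Y}R_0$ for some $Y\in\fr p^-$. The centralizer of $R$ in $\fr q$ is therefore $e^{\ad Y}\fr k_\C$. By \eqref{fields}, it contains $\fr s^-$.

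Let $\varrho$ be the representation of $\fr q$ attached to the tuple, and let $\rho$ be the constant cocycle given by $\varrho|_{\fr s^-}$. Choose a composition series $0=W_0\subset\dots\subset W_N=W$ for $\varrho$, and let $\rho_j$ be the constant cocycle on $W_j/W_{j-1}$. Since $\varrho$ is skew-hermitian on $\fr k$, it is completely reducible on $\fr k_\C$, and hence on $e^{\ad Y}\fr k_\C$. So the series splits over $\fr s^-$, and $\rho\cong\bigoplus\rho_j$. Consequently, a constant matrix maps $\cA_\rho$ onto $\bigoplus\cA_{\rho_j}$. Multiplication by the coordinates on each summand is then a Cowen-Douglas tuple.

The $W_j$-valued functions form closed subspaces of $\cA_\rho$ that are invariant under the unitary action of the universal cover of $\Aut(D)^0$. By \eqref{exact}, the successive quotients are the spaces $\cA_{\rho_j}$. With the quotient norms, their tuples are homogeneous and basic.

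(ii) Consider the holomorphic sections of $T^*D\otimes\bigwedge^nT^*D$ that are square integrable for the Bergman metric. They form an $\Aut(D)$-invariant Hilbert space on which every bounded holomorphic function is a multiplier. It contains the sections $d\zeta_j\otimes(d\zeta_1\wedge\dots\wedge d\zeta_n)$, since by homogeneity a bounded holomorphic function has bounded differential in the Bergman metric. So its kernel is invertible on the diagonal. By Theorem \ref{main}, it gives a homogeneous Cowen-Douglas tuple of rank $n$ over $\zeta(D)$. Its representation $\varrho$ is the cotangent representation at $p$, tensored with a character. By \eqref{fields}, $\varrho$ is faithful on $[\fr s^-,\fr s^-]$. We assume that this tuple is similar to a direct sum of basic tuples, and prove that $D$ is symmetric.

Let $\fr r$ be the radical of $\fr g$ and let $A\in\fr r\cap\fr h$. Translation by $Ae$ is, up to sign, the bracket of $A$ with translation by $e$. So $X_A$ lies in the solvable ideal $\fr r_\C\cap\fr q$ of $\fr q$. Hence $X_A$ acts as a scalar in every irreducible representation of $\fr q$, and $[X_A,\fr s^-]$ acts as zero. The operation $\flat$ does not affect commutators. So Theorem \ref{sim} gives $\varrho([X_A,\fr s^-])=0$, and thus $[X_A,\fr s^-]=0$. By \eqref{fields}, this means that
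\begin{equation}\label{central}
\text{every }A\in\fr r\cap\fr h\text{ is central in }\fr h\text{ and annihilates }U.
\end{equation}

Join $k$ and $l$ when $\mathcal V_{lk}\neq0$. The components of this graph decompose $D$ as a product, and $\fr g$ decomposes accordingly by H.~Cartan's theorem. We may therefore assume that the graph is connected. Then \eqref{central} gives $\fr z_a\subseteq\R\one$ and $\fr n\cap\fr h=0$ in \eqref{levi}.

If $\fr z_a=0$, then $\Aut(D)^0$ is unimodular. A bounded domain with a transitive connected unimodular group of automorphisms is symmetric \cite{Ha}.

If $\fr z_a=\R\one$, then $U=0$ by \eqref{central}. The centralizer of $\one$ in $\fr g$ is $\fr l\oplus(\fr n\cap\fr h)=\fr l$. By \cite{KMO}, this centralizer is the Lie algebra of the linear automorphism group of $\Omega$. A homogeneous cone with a reductive automorphism group is self-dual \cite{Vi}. So the tube $D$ is symmetric in this case too.
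\end{proof}

\section{The poly-disc and a non-symmetric tube}\label{S8}

In this section we evaluate the conditions of Theorem \ref{main} in two cases.

\subsection{Homogeneous tuples in $\mathrm B_r(\D^n)$}
Let $\mob=\Aut(\D)$. If $\M$ is $\mob^n$-homogeneous in our sense, then $(1-\bar az_k)^{-1}$ is a multiplier for every $a\in\D$. So the joint spectrum lies in $\overline\D{}^n$, and our definition agrees with that of \cite{DH}. Below, $\Gamma$ is Euler's function, and the sum is finite because the $Y_k$ are nilpotent.

\begin{thm}\label{polydisc}
The unitary equivalence classes of $\mob^n$-homogeneous Cowen-Douglas tuples of rank $r$ over $\D^n$ correspond bijectively to the unitary equivalence classes of systems $(\Lambda_k,Y_k)_{k=1}^n$ of $r\times r$ matrices such that each $\Lambda_k$ is positive definite,
\[
[\Lambda_k,\Lambda_l]=[Y_k,Y_l]=0,\qquad[\Lambda_k,Y_l]=2\delta_{kl}Y_l,
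\]
and
\begin{equation}\label{pos}
\sum_{\alpha,\beta\in\mathbb Z_{\geq0}^n}\frac1{\alpha!\,\beta!}\;Y^\alpha\Big(\prod_{k=1}^n\Gamma(\Lambda_k+\alpha_k+\beta_k)^{-1}\Big)(Y^*)^\beta>0 .
\end{equation}
The tuple is irreducible if and only if the system has no non-trivial reducing subspace. It is $\Aut(\D^n)$-homogeneous if and only if every permutation of the pairs $(\Lambda_k,Y_k)$ gives a unitarily equivalent system.
\end{thm}

\begin{proof}
Here $D$ is a product of half-planes and $\sigma(h)=\prod h_k^{A_k}$ with commuting matrices $A_k$. Also $d_k=1$, and $\cI$ consists of the singletons. The algebra $\fr q$ has the basis
\[
-i(z_k^2+1)\partial_k\in i\fr k,\qquad\tfrac i2(z_k-i)^2\partial_k\qquad(1\le k\le n).
\]
Denote the images of these fields under $\varrho$ by $\Lambda_k$ and $Y_k$. The representations that are skew-hermitian on $\fr k$ are exactly the systems with hermitian $\Lambda_k$ satisfying the stated commutation relations. Since $2(z-i)=-i(z^2+1)+i(z-i)^2$, we have
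\[
A_k=\Lambda_k+2Y_k=N^{-1}\Lambda_kN,\qquad N=e^{Y_1+\dots+Y_n}.
\]
So admissibility means that every $\Lambda_k$ is positive definite.

Put $L_kX=\frac12(\Lambda_kX+X\Lambda_k)$. Since $B_\xi=\prod\xi_k^{(A_k-1)/2}$, equation \eqref{Prho} becomes
\[
\prod_k2^{-L_k}\Gamma(L_k)\,(NP_\rho N^*)=NN^*.
\]
The maps $2^{\pm L_k}$ are congruences. So $P_\rho>0$ if and only if $\prod\Gamma(L_k)^{-1}(NN^*)>0$. Let $\Pi_\lambda$ be a joint spectral projection of the $\Lambda_k$. Then $Y^\alpha\Pi_\lambda(Y^*)^\beta$ is an eigenvector of $L_k$ with eigenvalue $\lambda_k+\alpha_k+\beta_k$. Expanding $NN^*$ gives \eqref{pos}.

The universal cover of $\mob^n$ has no non-trivial homomorphism into a compact Lie group. So any action of it on a bundle commutes with the parallel endomorphisms. Two such actions then differ by a homomorphism into a compact group, and therefore coincide. Thus isomorphisms and orthogonal decompositions of the bundles correspond to those of the systems. Finally, permuting the coordinates permutes the pairs $(\Lambda_k,Y_k)$. The theorem now follows from Theorem \ref{main}.
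\end{proof}

For example, let $r=2$ and $\Lambda_1=\operatorname{diag}(\lambda,\lambda+2)$, and let $y\neq0$ be the $(2,1)$ entry of $Y_1$. Then the other $\Lambda_k$ are scalar and the other $Y_k$ vanish. Condition \eqref{pos} becomes $|y|^{-2}=\lambda^{-1}+\mu$ with $\mu>0$. These are the tuples of \cite[Section 6]{DH}.

\subsection{The tube over the dual Vinberg cone}
Let $U=0$, and let $Z$ consist of the matrices
\[
\begin{pmatrix}\xi_1&0&\xi_4&0\\0&\xi_1&0&\xi_5\\\xi_4&0&\xi_2&0\\0&\xi_5&0&\xi_3\end{pmatrix}.
\]
Then $\Omega^*$ is the Vinberg cone and $d=(2,\frac32,\frac32)$. The orbits of $\one_2$ and $\one_3$ are rays. The orbit of $\one_1$ consists of the points $(\xi_1,\dots,\xi_5)=(t^2,a^2,b^2,ta,tb)$ with $t>0$. Letting $t\to0$, we find
\[
\cI=\big\{\{1\},\{2\},\{3\},\{2,3\}\big\}.
\]
So for real $\lambda$, the line bundle $E_{\chi_\lambda}$ comes from a Cowen-Douglas tuple exactly when
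\[
\lambda_1>1,\qquad\lambda_2>\tfrac12,\qquad\lambda_3>\tfrac12,\qquad\lambda_2+\lambda_3>2 .
\]
On the other hand, by \cite{Gi} the integral \eqref{KP} converges, and so defines a positive definite kernel, whenever $\lambda_1>0$ and $\lambda_2,\lambda_3>\frac12$. The $t$-th power of the Bergman kernel corresponds to $\lambda=2td=(4t,3t,3t)$. We obtain the following.

\begin{cor}
On this five dimensional domain, the $t$-th power of the Bergman kernel is positive definite and quasi-invariant under $\Aut(D)$ for every $t>\frac16$. If $t>\frac13$, it defines a homogeneous Cowen-Douglas tuple over $\zeta(D)$. If $\frac16<t\le\frac13$, there is no bounded realization whose coordinate functions are all multipliers.
\end{cor}

\end{document}
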